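# Rational blow-downs and the Abramovich–Bertram formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an Abramovich–Bertram formula, in every genus, for every ℚ-Gorenstein smoothing of a projective surface with cyclic T-singularities. Each singularity contributes through finitely many explicit non-negative integers, which count plane tropical trees. By flipping Kodaira's deformation of Hirzebruch surfaces, we deduce a formula of the same kind for a smooth rational curve of any self-intersection $-n\le -3$ on any projective surface.

**Contents.** 1. Introduction. 2. Complex surfaces with T-singularities. 3. Tropical enumerative geometry of clusters. 4. Tropical curves in the degeneration. 5. Proof of the Correspondence Theorem. 6. Concluding remarks. Appendix A. Kodaira's deformation and its flip.

## 1. Introduction

### 1.1. Results

Abramovich and Bertram [AB] compared the numbers of rational curves on the Hirzebruch surfaces $\Sigma_0$ and $\Sigma_2$. Vakil [Va] extended their formula to all genera and to other surfaces with a $(-2)$-curve. The formula is local: it describes how curve counts change when a surface acquires a node. Brugallé and Markwig [BM] then found a formula relating $\Sigma_n$ and $\Sigma_{n+2}$, by counting curves in a tropical surface in $\mathbb R^3$.

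The purpose of this paper is to find the local law behind both results. It applies to all cyclic quotient singularities that admit a ℚ-Gorenstein smoothing, and it needs no positivity assumption on the surface. Among these singularities are the Wahl singularities, whose smoothings are the rational blow-downs of four-dimensional topology.

**Notation 1.1.** Let $d,p\ge1$, and let $q$ be prime to $p$. Let $\sigma\subset\mathbb R^2$ be the cone spanned by
$$u_0=(q,p),\qquad u_1=(q+dp,\,p).$$
The associated toric singularity is the *T-singularity of type* $(d,p,q)$. It is a Wahl singularity if $d=1$, and an $A_{d-1}$ singularity if $p=1$.

A *cluster* is a multiset $\kappa=\{v_1,\dots,v_\ell\}$ of lattice points $v_i=(a_i,b_i)$ in the interior of $\sigma$ such that
$$b_1+\dots+b_\ell=p.$$
Since $b_i/p$ is the log discrepancy of $v_i$, this says that the log discrepancies add up to $1$. There are finitely many clusters.

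Let $\mathfrak g$ be the Lie algebra with basis $e_v$, $v\in\mathbb Z\times\mathbb Z_{>0}$, and bracket $[e_v,e_{v'}]=\det(v,v')\,e_{v+v'}$. Put
$$\varphi(e_{(a,b)})=\sum_{k=0}^{db}\binom{db}{k}e_{(a-k,\,b)}.$$
This is an automorphism of $\mathfrak g$ onto its image: writing $e_{(a,b)}=\xi^a\eta^b$, it is the Poisson substitution $\eta\mapsto\eta(1+\xi^{-1})^d$. We extend it multiplicatively to the enveloping algebra.

For a multiset $\delta$, let $e_\delta$ be the product of the $e_v$, $v\in\delta$, in order of increasing slope $a/b$. These products form a basis of the enveloping algebra. We define
$$c(\kappa)=\text{the coefficient of }e_{u_0}\text{ in }\varphi(e_\kappa).$$
Reordering a product only introduces positive determinants, so $c(\kappa)$ is a non-negative integer.

Let $X_0$ be a projective surface with T-singularities, and let $Y$ be its minimal resolution. A cluster of $X_0$ is a cluster at one of its singular points. Its vectors prescribe contacts with the exceptional divisor of $Y$.

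We write $N_\chi(X,\beta)$ for the Gromov–Witten invariant of a smooth surface $X$ that counts possibly disconnected curves of Euler characteristic $\chi$. We write $N_\chi(Y,\beta;\delta)$ for the logarithmic invariant with labelled free contacts $\delta$. Both carry the same insertions, for instance point conditions or their descendants. Precise definitions are in Section 2.2.

**Theorem 1.2.** *Let $X$ be the general fibre of a projective ℚ-Gorenstein smoothing of $X_0$. For all $\chi$ and all $\beta\in H_2(X_0,\mathbb Q)$,*
$$N_\chi(X,\beta)=\sum_{r\ge0}\frac1{r!}\sum_{\kappa_1,\dots,\kappa_r}\ \prod_{j=1}^r\frac{c(\kappa_j)}{|\operatorname{Aut}\kappa_j|}\cdot N_{\chi'}(Y,\beta;\kappa_1\sqcup\dots\sqcup\kappa_r),\tag{1}$$
*where the $\kappa_j$ range over the clusters of $X_0$, and $\chi'=\chi+2\sum_j(\#\kappa_j-1)$.*

By [KSB, §3], every projective one-parameter smoothing of a surface with cyclic quotient singularities satisfies the hypothesis after a modification of its special fibre. The theorem applies directly to the degenerations of $\mathbb P^2$ to the Markov planes $\mathbb P(a^2,b^2,c^2)$ [HP].

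Our second result involves no smoothing. Let $E$ be a smooth rational curve on a smooth projective surface $X$, with $E^2=-n\le-3$, and put $p=n-1$. Choose a smooth germ of curve transverse to $E$. Blow up $p-1$ infinitely near points along it, starting on $E$, and call the resulting surface $Y$.

Let $C$ be the last exceptional curve. The strict transforms of $E$ and of the other exceptional curves form the exceptional chain $\mathcal E$ of type $(1,p,-1)$. Let $\bar C$ be the orthogonal projection of $C$ to $\mathcal E^\perp\subset H_2(Y,\mathbb Q)$. We identify $H_2(X,\mathbb Q)$ with $\mathcal E^\perp$ by pull-back on $E^\perp$ and by
$$E\longmapsto -p\,\bar C.\tag{2}$$

**Theorem 1.3.** *With this identification, formula (1) holds for $X$ and $(Y,\mathcal E)$, for insertions whose cohomology classes restrict to zero on $E$.*

**Example 1.4 (The case $p=1$).** Take $q=0$. The clusters are the $\{(k,1)\}$ with $0<k<d$, and $c=\binom dk$. For $d=2$, each intersection point with the $(-2)$-curve has weight $2$. This is the Abramovich–Bertram–Vakil formula, summed over the classes that differ by multiples of the vanishing cycle.

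**Example 1.5 (Type $(1,2,-1)$).** The chain is a $(-4)$-curve. The clusters are a pair of transverse branches, with $c=1$, and one tangent branch, with $c=2$.

Degenerate $\mathbb P^2$ to $\mathbb P(1,1,4)$, so that $Y=\Sigma_4$, and consider rational cubics through eight points. The corresponding pencil on $Y$ has eight reducible members and two members tangent to the $(-4)$-curve. Formula (1) reads
$$12=8+2\times2 .$$

**Example 1.6 (Type $(1,3,-1)$).** There are five clusters.

| $\kappa$ | $(0,3)$ | $(1,3)$ | $(0,1),(0,2)$ | $(0,1),(1,2)$ | $(0,1)^3$ |
|---|---|---|---|---|---|
| $c(\kappa)$ | 3 | 3 | 2 | 1 | 1 |

The numbers in the last two examples are the multiplicities found in [BM] for the pairs $(\Sigma_1,\Sigma_3)$ and $(\Sigma_2,\Sigma_4)$. By Theorem 1.3 they govern $(-3)$- and $(-4)$-curves on every surface.

### 1.2. Our method

We replace the smoothing by a semistable degeneration having $Y$ as a component. A tropical curve in its dual complex consists of vertices at $Y$ and of connected pieces away from $Y$, which we call *caps*. We never need to know the dual complex.

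The log discrepancies of the edges entering a cap add up to a positive integer. A dimension count then shows that this integer must be $1$ and that the cap must be rational. This proves (1) with unknown local coefficients.

To compute these coefficients, we apply the same formula to a compactified Milnor fibre. There the relevant curves have explicit parametrizations, and we count them tropically.

### 1.3. Background, context, and difficulties

The degeneration formula for a smooth divisor [Li] expresses the invariants of $X$ through those of $(X,E)$. As pointed out in [BM, §1.3], this expression involves ramified covers of $E$ and is hard to use when $n\ge3$. Theorem 1.3 allows singular branches at one point of $E$. In return, finitely many non-negative integers suffice for all degrees and genera.

For a rational blow-down, the exceptional divisor is in general reducible. The logarithmic degeneration formula [ACGS, R2, MR1], and Parker's gluing formula [Pa], then couple all the contact points, and do not split into products of numbers. Here the splitting follows from the dimension count.

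Fintushel and Stern [FS] computed the effect of rational blow-downs on Seiberg–Witten invariants. Curve counts near Lagrangian spheres and real projective planes were studied by Welschinger [We] and by Brugallé and Puignau [BP], and our dimension count is close in spirit to their arguments. Bousseau [Bo] proved a refined formula for $\Sigma_0$ and $\Sigma_2$.

Several of our tools are borrowed.

- The map $\varphi$ is a Kontsevich–Soibelman transformation, and its enumerative meaning comes from the tropical vertex [GPS]. The link between mutations and deformations is due to Ilten [Il].
- The binomial vertices of our tropical trees are those of [BM].
- The weighted blow-up of Section 2 is adapted from Hacking [Ha].
- The flip of Appendix A belongs to the class studied in [HTU].

Both sides of (1) are virtual counts. We do not settle the wider problem raised in [BM] of finding multiplicities for curves in arbitrary tropical surfaces.

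**Organization of the paper.** Section 2 constructs the semistable model and defines the invariants. Section 3 interprets $c(\kappa)$ tropically. In Section 4 we state a Correspondence Theorem and deduce Theorems 1.2 and 1.3. The Correspondence Theorem is proved in Section 5. Section 6 contains some remarks, and Appendix A describes the flip used for Theorem 1.3.

## 2. Complex surfaces with T-singularities

### 2.1. Smoothings

We work over $\mathbb C$. Let $\mathcal X\to\Delta$ be a projective ℚ-Gorenstein smoothing of $X_0$ over a small disc with coordinate $t$. Near a singular point of type $(d,p,q)$, the family is isomorphic to
$$\{xy=f(z^p,t)\}/\mu_p,\qquad \zeta\cdot(x,y,z)=(\zeta^{-q}x,\zeta^qy,\zeta z),\tag{3}$$
where $f(\eta,t)$ is monic of degree $d$ in $\eta$, and $f(\eta,0)=\eta^d$ [KSB, HP].

For $t\ne0$ the roots of $f$ are simple and non-zero. This follows from smoothness, after a translation of $z$ when $p=1$. The functions
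$$\xi=xz^q,\qquad\eta=z^p$$
are the torus coordinates for $t=0$. Their orders along $\{y=z=0\}$ and $\{x=z=0\}$ are $u_0$ and $u_1$.

Let $\pi:Y\to X_0$ be the minimal resolution, with reduced exceptional divisor $\mathcal E=\sum E_j$. Put $A(a,b)=b/p$. If $\rho_j$ is the primitive vector of $E_j$, then
$$K_Y+\mathcal E=\pi^*K_{X_0}+\sum_j A(\rho_j)E_j.\tag{4}$$
A lattice point strictly between $u_0$ or $u_1$ and the adjacent $\rho_j$ has $A>1$. Hence every vector of a cluster lies in the cone spanned by the $\rho_j$, and is a contact order for $(Y,\mathcal E)$.

**Lemma 2.1.** *After a base change, there is a projective birational morphism $\mathcal Y\to\mathcal X$, which is an isomorphism away from the singular points of $X_0$, with the following properties.*

1. *The space $\mathcal Y$ is smooth, and $\mathcal Y_0$ is a reduced simple normal crossings divisor.*
2. *The strict transform of $X_0$, with the divisor cut on it by the other components, is obtained from $(Y,\mathcal E)$ by blowing up nodes of the boundary.*

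*Proof.* Choose a ray $\rho$ of the minimal resolution. It assigns positive weights to $x,y,z$, for which $xy-z^{dp}$ is homogeneous. Give $t$ a large prime weight and make the weighted blow-up of (3). Its exceptional divisor $R$ has equation $xy=z^{dp}$. The strict transform of $X_0$ is the toric extraction of $\rho$, and it meets $R$ along the extracted curve.

The affine hypersurface $xy=z^{dp}$ is smooth away from the $t$-axis. So along this curve the new special fibre is locally the quotient, by a finite abelian group, of two smooth transverse surfaces in a smooth threefold. The group is trivial except at the two points where $z=0$, which are isolated toric singularities or smooth points.

Resolve these two points torically, in a way that induces the minimal resolution on the strict transform of $X_0$. The remaining bad locus is disjoint from that surface, and we resolve it by Hironaka's theorem. Finally we apply toroidal semistable reduction [KKMS], which can only blow up nodes of the boundary of $Y$. ∎

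### 2.2. Absolute and logarithmic invariants

Fix insertions $\prod_i\tau_{k_i}(\alpha_i)$ with $\alpha_i\in H^{>0}(X_0,\mathbb Q)$. These classes pull back to $Y$ and, by specialization, to $X$. For a nodal curve $\Gamma$ we put $\chi=2\chi(\mathcal O_\Gamma)$. Domains may be disconnected, but no connected component may have class zero in $H_2(X_0,\mathbb Q)$.

**Definition 2.2.** The number $N_\chi(X,\beta)$ is the sum of the Gromov–Witten invariants of $X$ with these insertions, over all classes specializing to $\beta$.

Let $\delta$ be a list of non-zero contact orders. The number $N_\chi(Y,\beta;\delta)$ is the sum of the logarithmic invariants [GS] of $(Y,\mathcal E)$ with the same insertions, over all classes pushing forward to $\beta$. It has one further marking, with no insertion, for each element of $\delta$.

By [AW], these invariants do not change when nodes of $\mathcal E$ are blown up. We therefore also write $Y$ for the component of $\mathcal Y_0$ in Lemma 2.1. In Theorem 1.3, push-forward is to be read as orthogonal projection to $\mathcal E^\perp$.

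We also allow a relative simple normal crossings divisor $\mathcal B\subset\mathcal X$ that avoids the singular points. Both invariants are then logarithmic along $\mathcal B$, with the same contact orders and the same insertions at the contact points. We will prove Theorem 1.2 in this generality.

## 3. Tropical enumerative geometry of clusters

Fix a cluster $\kappa=\{v_1,\dots,v_\ell\}$, numbered by increasing slope. For $I\subset\{1,\dots,\ell\}$ put $v_I=\sum_{i\in I}v_i=(a_I,b_I)$. For a partition $\Pi$ of $\{1,\dots,\ell\}$, the multiset $\kappa_\Pi=\{v_I\}_{I\in\Pi}$ is again a cluster.

Let $(\mathsf x,\mathsf y)$ be coordinates on $\mathbb R^2$. The *moment* of an edge of direction $(a,b)$ is the constant value of $b\mathsf x-a\mathsf y$ on it. Choose lines $L_i$ of direction $v_i$ with generic moments $M_i$.

**Definition 3.1.** A *forest* is a plane graph obtained by letting $\ell$ edges rise from $\mathsf y=-\infty$ along the $L_i$, subject to two rules.

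1. When edges of directions $v,v'$ meet, they either cross, with weight $1$, or merge into one edge of direction $v+v'$, with weight $|\det(v,v')|$.
2. When an edge of direction $(a,b)$ reaches the *wall* $\{\mathsf y=0\}$, it continues with direction $(a-k,b)$ for some $0\le k\le db$, with weight $\binom{db}k$.

The multiplicity of a forest is the product of its weights. A forest is *straight* if $k=0$ at every crossing of the wall.

Let $T(\kappa)$ be the total multiplicity of the connected forests whose last edge has direction $u_0$. Let $m(I)$ be the total multiplicity of the connected straight forests built on the lines $L_i$, $i\in I$. In particular $m(\{i\})=1$.

Moments add when edges merge, and do not change at the wall. Since the $M_i$ are generic, no three edges are concurrent and no two edges meet on the wall.

**Lemma 3.2.** *We have*
$$T(\kappa)=\sum_\Pi\Big(\prod_{I\in\Pi}m(I)\Big)\,c(\kappa_\Pi).$$

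*Proof.* Consider the forests truncated at a given height. To each one associate its multiplicity times the product of the $e_v$ over its unfinished edges, read from left to right. Sum these elements of the enveloping algebra.

Far below, the sum is $e_{v_\ell}\cdots e_{v_1}$. When two edges meet, the left one has the larger slope, and rule 1 is the identity
$$e_ve_{v'}=e_{v'}e_v+\det(v,v')\,e_{v+v'}.$$
So the sum does not change. At the wall, rule 2 applies $\varphi$ to it. Far above, every product is in order of increasing slope. Hence $T(\kappa)$ is the coefficient of $e_{u_0}$ in $\varphi(e_{v_\ell}\cdots e_{v_1})$.

The same argument for straight forests gives
$$e_{v_\ell}\cdots e_{v_1}=\sum_\Pi\Big(\prod_{I\in\Pi}m(I)\Big)e_{\kappa_\Pi}.$$
Apply $\varphi$ and take the coefficient of $e_{u_0}$. ∎

## 4. Tropical curves in the degeneration

### 4.1. The degeneration formula

Let $\mathcal Y\to\Delta$ be a projective family of surfaces with smooth total space and reduced special fibre, such that $\mathcal Y_0+\mathcal B$ has simple normal crossings. Its tropicalization is the dual complex of $\mathcal Y_0$, with unbounded cells for $\mathcal B$.

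A tropical curve $\gamma$ in this complex has a genus $g_V$, a curve class $\beta_V$ and a set of markings at each vertex $V$. Each edge $e$ has an integral direction vector, of weight $w_e$. The curve is *balanced*: the degree on $\beta_V$ of a component of $\mathcal Y_0+\mathcal B$ is the sum of the outgoing slopes at $V$ of the corresponding piecewise linear function. It is *rigid* if it cannot move within its combinatorial type.

After a base change and a subdivision, each vertex $V$ of a rigid curve determines a component of the special fibre. Let $\mathcal M_V$ be the space of logarithmic stable maps to it, with the data prescribed by $V$. Each bounded edge $e$ determines a double curve $D_e$. Let $Z_V$ be the push-forward to $\prod_{e\ni V}D_e$ of the virtual class of $\mathcal M_V$, capped with the insertions at $V$.

**Theorem 4.1** ([ACGS], [R2], [MR1]; see also [MR2], [Pa]). *The Gromov–Witten invariant of the general fibre, logarithmic along $\mathcal B$ and summed over the classes with a given image in $H_2(\mathcal Y)$, equals*
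$$\sum_{\gamma\ \mathrm{rigid}}\frac{\prod_ew_e}{|\operatorname{Aut}\gamma|}\int_{\prod_eD_e}\prod_VZ_V .$$
*The push-forwards and the product are taken on sufficiently fine toroidal blow-ups of the products of the $D_e$.*

This equality is the degree of an identity between virtual cycles. It therefore also holds for an open and closed part of the moduli space of the special fibre, cut by geometric constraints, and the part of the general fibre's moduli space that specializes to it. We use this in Section 5.

### 4.2. Caps

Now let $\mathcal Y$ be as in Lemma 2.1, and let $o$ be the vertex of the dual complex corresponding to $Y$. The unbounded cells form a cone attached only at $o$. A rigid curve has no vertex in this cone other than at $o$, since such vertices could be rescaled.

Delete from a rigid curve all its vertices lying at $o$, together with their markings. The connected components that remain are its *caps*. Each cap lies over one singular point of $X_0$.

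The *outer edges* of a cap are those adjacent to $o$, and we orient them away from $o$. Their directions $v_1,\dots,v_\ell$ lie in the interior of $\sigma$. We have $\ell\ge1$, because no component of the curve has class zero in $X_0$. The classes $\alpha_i$ restrict to zero over a singular point, so we may assume that caps carry no markings.

**Lemma 4.2.** *For every cap,*
$$\sum_{i=1}^\ell A(v_i)=-\sum_{V\in\mathrm{cap}}K_{\mathcal Y}\cdot\beta_V.$$
*In particular the left-hand side is a positive integer.*

*Proof.* The divisor $K_{\mathcal X}$ is ℚ-Cartier. Write $K_{\mathcal Y}$ as the sum of its pull-back and of $\sum_j n_jR_j$, where the $R_j$ are the components of $\mathcal Y_0$ other than $Y$. Let $\psi$ be the piecewise linear function on the dual complex with value $n_j$ at $R_j$ and $0$ at $o$.

By adjunction, $K_{\mathcal Y}|_Y=K_Y+\mathcal E$. Comparing with (4), the slope of $\psi$ at $o$ in the direction $v$ is $A(v)$.

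A class $\beta_V$ in a cap is contracted in $\mathcal X$. By balancing, $K_{\mathcal Y}\cdot\beta_V$ is thus the sum of the outgoing slopes of $\psi$ at $V$. When we sum over the cap, the inner edges cancel, and the $i$-th outer edge contributes $-A(v_i)$. ∎

The *class* of a cap is obtained by multiplying its $Z_V$ and pushing forward to the product of the $\ell$ curves $D_e$ of its outer edges.

**Proposition 4.3.** *The class of a cap vanishes unless the cap has genus $0$ and $\{v_1,\dots,v_\ell\}$ is a cluster. In that case it is a multiple of the fundamental class.*

*Proof.* The virtual dimension of $\mathcal M_V$ is $-K_{\mathcal Y}\cdot\beta_V+g_V-1+\operatorname{val}(V)$. Suppose that the cap has $s$ inner edges. Its genus $h$ satisfies $h-1=\sum_V(g_V-1)+s$, and $\sum_V\operatorname{val}(V)=2s+\ell$. Each inner edge imposes one condition. By Lemma 4.2, the class has dimension
$$\ell+\Big(\sum_iA(v_i)-1\Big)+h.$$
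The last two terms are non-negative, and the class lives on a variety of dimension $\ell$. ∎

**Definition 4.4.** Let $\kappa$ be a cluster with labelled vectors. Consider the caps of genus $0$ with outer edges $\kappa$ that are rigid when the origins of these edges are fixed at $o$. Weight each of them by $\prod w_e/|\operatorname{Aut}|$, the product running over its inner and outer edges. The weighted sum of their classes is $\mathcal N(\kappa)$ times the fundamental class.

The number $\mathcal N(\kappa)$ depends only on $\mathcal Y$ over a neighbourhood of the singular point.

**Theorem 4.5 (Correspondence Theorem).** *For every cluster, $\mathcal N(\kappa)=c(\kappa)$.*

The proof is postponed to Section 5.

### 4.3. Proof of Theorem 1.2

A tropical curve with no vertex in the unbounded cone, other than at $o$, is rigid exactly when its caps are rigid and no edge is contracted to $o$. By Proposition 4.3, the class of each cap is a scalar, so it imposes no condition on the vertices at $o$. The integral in Theorem 4.1 is therefore the product of these scalars and of the invariants of $(Y,\mathcal E)$ with free contacts at those vertices.

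No vertex at $o$ has a class contracted by $\pi$. Indeed, such a class is supported on the negative definite divisor $\mathcal E$ and meets each of its components non-negatively. It is therefore zero, and the vertex has no edges. Thus the vertices at $o$ form a curve counted by Definition 2.2.

Attaching a rational cap along $\ell$ nodes lowers $\chi$ by $2(\ell-1)$. Ordering the $r$ caps and labelling their outer edges produces the factors $1/r!$ and $1/|\operatorname{Aut}\kappa_j|$. We obtain (1) with $\mathcal N$ in place of $c$, and Theorem 4.5 completes the proof. ∎

### 4.4. Proof of Theorem 1.3

Degenerate $X$ to the normal cone of $E$. The special fibre is $X\cup\Sigma_n$, where $E\subset X$ is glued to a section $S\subset\Sigma_n$ with $S^2=n$. The curve $E$ of the general fibre specializes to the negative section of $\Sigma_n$, and the transverse germ specializes to a germ of a fibre.

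Perform the $p-1$ blow-ups in this family. We obtain a degeneration of $(Y,\mathcal E)$ to $X\cup(\Sigma',\mathcal E)$, where $\Sigma'$ is the corresponding blow-up of $\Sigma_n$.

Apply the degeneration formula to both families. The double curve is smooth and disjoint from $\mathcal E$, so the formula splits by the Künneth decomposition. The factors coming from $(X,E)$ are identical, and they carry all the insertions. They also determine the degrees of the total class on $E^\perp$. The remaining degree, on $E$ or on $\bar C$, is determined by the other factor.

It therefore suffices to prove (1) for $\Sigma_n$ and $(\Sigma',\mathcal E)$, relative to $S$, with the identification (2). Consider the two families of Lemma A.1. The family $\mathcal W^+$ deforms $(\Sigma_n,S)$ to their common general fibre, and leaves the relative invariants unchanged. Theorem 1.2, applied to $\mathcal W^-$ with $\mathcal B=\mathcal S$, expresses the invariants of that fibre through those of $(\Sigma',\mathcal E+S)$. The last assertion of the lemma shows that classes are matched by (2). ∎

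## 5. Proof of the Correspondence Theorem

Fix a cluster $\kappa=\{v_1,\dots,v_\ell\}$, and let $w_i$ be the weight of $v_i$.

### 5.1. A compactified Milnor fibre

Take the affine family (3), with the same polynomial $f$, and compactify it using the weights of a ray $\rho$ in the interior of $\sigma$. The terms of $f$ other than $\eta^d$ have lower weight. Hence the curve at infinity, together with $\{z=0\}$, is a toroidal boundary near infinity, uniformly in $t$. Its cones are $\langle u_0,-\rho\rangle$ and $\langle-\rho,u_1\rangle$.

Subdivide these into unimodular cones, including the rays of the $-v_i$. We obtain a projective smoothing, again denoted $\mathcal X$, with a divisor $\mathcal B$ at infinity. The special fibre $X_0$ is toric. Its toric divisors are the components of $\mathcal B_0$ and the curves $D_0,D_1$ of the rays $u_0,u_1$. The curves $D_0,D_1$ are not part of the logarithmic structure. Over the singular point we use the same model $\mathcal Y$ as before, so the numbers $\mathcal N$ are the same.

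We count connected rational curves with $\ell$ contacts $-v_1,\dots,-v_\ell$ along $\mathcal B$. These contacts determine the class in $H_2(X_0,\mathbb Q)$. The function $\xi^{b_i}\eta^{-a_i}$ restricts to the $w_i$-th power of a coordinate on the boundary curve of $-v_i$. We fix the $\ell$ contact points by giving these coordinates general complex values, independent of $t$.

On a fibre with $t\neq0$, consider the rational curves with parameter $\tau$ given by
$$\eta=\lambda\prod_i(\tau-\tau_i)^{-b_i},\qquad \xi=\mu\prod_i(\tau-\tau_i)^{-a_i}\prod_{s\in J}(\tau-s).\tag{5}$$
Here the $\tau_i$ are distinct, $\lambda\mu\ne0$, and $J$ consists of $\sum a_i-q$ of the $dp$ solutions of $f(\eta(s),t)=0$. Up to affine changes of $\tau$, these curves form an $\ell$-dimensional family. Let $\deg(\kappa)$ be the degree of the map
$$\mathrm{ev}=\big((\xi^{b_i}\eta^{-a_i})(\tau_i)\big)_{i}$$
from this family to the torus of dimension $\ell$. Curves are counted with weight $1/|\operatorname{Aut}|$.

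Define $\deg_0(I)$ in the same way for the toric curves obtained from (5) by keeping only the indices $i\in I$ and taking $J=\emptyset$.

**Proposition 5.1.** *We have*
$$\deg(\kappa)=\sum_\Pi\Big(\prod_{I\in\Pi}\deg_0(I)\Big)\,\mathcal N(\kappa_\Pi).$$

*Proof.* Call a map to $\mathcal Y_0$ or to $Y$ *interior* if its image in $X_0$ contains no toric divisor. This is an open condition. We evaluate both sides of Theorem 4.1 on the interior maps.

*Step 1: the special fibre.* Let $\gamma$ be a rigid curve carrying an interior map, and let $\beta'$ be the total class of its vertices at $o$. Then $\beta'\cdot D_0\ge0$ and $\beta'\cdot D_1\ge0$. The divisor of $\eta$ has degree zero on $\beta'$, so
$$\beta'\cdot(D_0+D_1)+\sum_{\text{outer edges}}A(v)=1 .$$
If there were no outer edge, the divisor of $\xi$ would give $\sum v_i\in\{u_0,u_1\}$. This is impossible, because $\sum v_i$ is in the interior of $\sigma$. By Lemma 4.2 there is thus exactly one cap, and $\beta'\cdot D_0=\beta'\cdot D_1=0$.

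As $\gamma$ is a tree, each vertex $V$ at $o$ has exactly one outer edge. These vertices partition the markings. The vertex corresponding to a block $I$ has outer edge $v_I$.

The interior maps in $\mathcal M_V$ avoid $D_0\cup D_1$. They are therefore genus $0$ logarithmic maps to the toric surface $Y$ with its full boundary. In the space of such maps, those with smooth domain meeting the torus are dense [R1]. Hence for general constraints the interior maps in $\mathcal M_V$ form a finite set of unobstructed toric curves. Their weighted number is $\deg_0(I)/\prod_{i\in I}w_i$.

It follows that the interior maps also form a closed part of the constrained moduli space. By Proposition 4.3, this part contributes
$$\frac1{w_1\cdots w_\ell}\sum_\Pi\Big(\prod_{I\in\Pi}\deg_0(I)\Big)\mathcal N(\kappa_\Pi).$$

*Step 2: a map with interior limit has the form (5).* Consider such a map to the general fibre, defined over the field of Puiseux series. Its image contains no component of $\mathcal B$ or of $\{z=0\}$.

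Every non-contracted component meets $\mathcal B$, since the complement of $\mathcal B$ is affine. It does so only at the prescribed points, where $\eta$ has poles. So $\eta$ is non-constant on it. The zeros of $\eta=z^p$ have order divisible by $p$, and the total degree of $\eta$ is $p$. Hence there is exactly one non-contracted component. The prescribed points are distinct, so by stability there is no contracted component.

Put the zero of $\eta$ at $\tau=\infty$. There $x$ is invertible, so $\xi$ has order $q$. Elsewhere in the affine part, the divisor of $\xi$ is effective and bounded by that of $f(\eta)$. This is (5).

*Step 3: a curve (5) satisfying the constraints has an interior limit.* Tropicalize it by $h=(\operatorname{val}\xi,\operatorname{val}\eta)$, where $\operatorname{val}t=1$. Choose $\varepsilon>0$ smaller than the valuations of all roots of $f$. On the tree spanned by the $\tau_i$ and $\infty$, the function $\operatorname{val}\eta$ increases strictly towards $\infty$. The points of $J$ branch off above height $\varepsilon$.

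The constraints are units, so all ends have moment $0$. Moments add at vertices, so every edge below height $\varepsilon$ lies on a line $\mathbb Rv_I$. At a vertex below that height with $h\ne0$, all edges are therefore parallel to $h$. The corresponding component of the limit is contracted in $X_0$. A vertex with $h=0$ gives a component meeting the torus.

On the affinoid $\{\operatorname{val}\eta\ge\varepsilon\}$ the functions $x^p$ and $y^p$ are regular. They have positive valuation on its boundary, because $h$ maps that boundary into the interior of $\sigma$. By the maximum principle, the whole affinoid specializes to the singular point. So the limit is interior.

*Step 4: conclusion.* Where the solutions of $f(\eta(s),t)=0$ are simple, (5) parametrizes the moduli space, which is smooth of the expected dimension $\ell$. By generic smoothness, the general constraints cut out only reduced points of this locus. Their contribution is $\deg(\kappa)/(w_1\cdots w_\ell)$. Comparing with Step 1 proves the proposition. ∎

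### 5.2. The degrees

**Proposition 5.2.** *We have $\deg(\kappa)=T(\kappa)$ and $\deg_0(I)=m(I)$.*

*Proof.* We prove the first equality. The second is the same argument with $J=\emptyset$.

If $\ell=1$, normalize $\eta=\tau^{-p}$, which leaves a group $\mu_p$ of reparametrizations. There are $\binom{dp}{a_1-q}$ choices of $J$, and $p$ values of $\mu$ for each. Hence $\deg(\kappa)=\binom{dp}{a_1-q}=T(\kappa)$.

Let $\ell\ge2$. Degrees are invariant under field extension. We may thus work over a complete algebraically closed field with value group $\mathbb R$, whose valuation is now *trivial* on the field generated by the coefficients of $f$. We count the fibre of $\mathrm{ev}$ over a general point with valuations $(M_1,\dots,M_\ell)$.

Tropicalize a curve of this fibre by $h=(\operatorname{val}\xi,\operatorname{val}\eta)$, on the tree spanned by the $\tau_i$ and $\infty$. The $i$-th end lies on $L_i$. The solutions of $f(\eta(s))=0$ branch off at height $0$. If the tree were not trivalent, or had a vertex at height $0$, it would depend on fewer than $\ell$ parameters. This is excluded because the $M_i$ are generic.

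So the tropicalization is a connected forest whose last edge has direction $u_0$. An edge crossing the wall above the ends $I$ carries $db_I$ solutions $s$. Its direction changes by $(-k_I,0)$, where $k_I$ is the number of these solutions that lie in $J$.

Conversely, fix such a forest. Use as coordinates $\lambda$, $\mu$, and one cross-ratio for each of the $\ell-2$ bounded edges. The forest prescribes their valuations, and so defines an affinoid torus. On this torus each difference $\tau_i-\tau_j$ is a signed monomial times a function of the form $1+\text{(positive valuation)}$.

For an edge $I$ crossing the wall and $i\in I$, the $db_I$ differences $s-\tau_i$ have the same form, with the monomial replaced by a constant times a $b_I$-th root of a monomial. Pass to the finite cover of the torus on which these roots exist. There the choices of $J$ form $\prod_I\binom{db_I}{k_I}$ disjoint sheets. On each sheet, $\mathrm{ev}$ is a monomial map up to constants and factors $1+\text{(positive valuation)}$.

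By Hensel's lemma, the number of solutions on a sheet is the absolute determinant of the matrix of exponents. Divide by the degree of the cover. The forest then contributes
$$\prod_I\binom{db_I}{k_I}\cdot|\det\Lambda|,$$
where $\Lambda$ is the linear map sending the position of the top vertex and the lengths of the bounded edges to the moments of the $\ell$ ends.

It remains to compute $\det\Lambda$, as in [Mi, GM]. The position of a vertex determines the moments of its two incoming edges $v,v'$ by a matrix of determinant $\pm\det(v,v')$. Now take a bounded edge whose upper vertex has known height, and which leaves its lower vertex with direction $(a,b)$. Its length $l$ and its moment $M$ determine the position of the lower vertex by
$$\mathsf y=\mathsf y_{\mathrm{upper}}-bl,\qquad \mathsf x=(M+a\mathsf y)/b.$$
This change of variables has determinant $\pm1$. It remains valid if the edge crosses the wall, because $b$ and $M$ do not change there. Descending the tree gives $|\det\Lambda|=\prod|\det(v,v')|$. So each forest contributes its multiplicity. ∎

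*Proof of Theorem 4.5.* Propositions 5.1 and 5.2 and Lemma 3.2 give
$$\sum_\Pi\Big(\prod_{I\in\Pi}m(I)\Big)\big(\mathcal N(\kappa_\Pi)-c(\kappa_\Pi)\big)=0 .$$
The partition into singletons has coefficient $1$, and every other $\kappa_\Pi$ is a cluster with fewer elements. The theorem follows by induction on $\ell$. ∎

## 6. Concluding remarks

1. In Theorem 1.3 the curve $C$ is itself one of the curves counted on $Y$, with the single contact $(p-2,p-1)$. It forms a cluster with one transverse branch $(0,1)$, and this cluster has $c=1$. This is how ordinary intersection points with $E$ enter the formula, and it explains the sign in (2).

2. The invariants of $(Y,\mathcal E)$ need not be enumerative. Other negative curves of $Y$, and multiple covers of rigid curves, can contribute to them. Formula (1) isolates the contribution of the singular points.

3. The finiteness of the set of clusters comes from the positivity of the log discrepancies. It fails for simple elliptic and cusp singularities, which are not treated here.

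4. Replacing $\mathfrak g$ by the Lie algebra of the quantum torus suggests a refined version of (1), extending [Bo]. We have not proved it.

## Appendix A. Kodaira's deformation and its flip

Let $p=n-1\ge2$. Let $(\mathbb C^*)^2$ act on $\mathbb C^5$ with weights
$$\deg x=\deg z=(0,1),\quad\deg u=(1,0),\quad\deg y=(1,p-1),\quad\deg s=(1,p),$$
and consider the hypersurface
$$xy=z^pu+ts .$$
It has two GIT quotients, both projective over the $t$-line:

- $\mathcal W^+$, with unstable locus $\{x=z=0\}\cup\{y=u=s=0\}$;
- $\mathcal W^-$, with unstable locus $\{x=z=s=0\}\cup\{y=u=0\}$.

Put $\mathcal S=\{s=0\}$.

**Lemma A.1.** *The two families are isomorphic for $t\ne0$, and also near $\mathcal S$.*

1. *The pair $(\mathcal W^+,\mathcal S)$ is a smooth family with special fibre $(\Sigma_n,S)$.*
2. *The family $\mathcal W^-$ is a ℚ-Gorenstein smoothing of the surface obtained from $\Sigma'$ by contracting $\mathcal E$.*
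3. *The divisor class of degree $(1,-1)$ restricts to the negative section $E$ on $\mathcal W^+_0$, and to $-p\bar C$ on $\mathcal W^-_0$.*

*Proof.* The two stable loci differ only along the curves $E=\{y=u=t=0\}\subset\mathcal W^+$ and $C=\{x=z=t=0\}\subset\mathcal W^-$. On both of them $s\ne0$. This proves the first sentence.

Each fibre of $\mathcal W^+$ is a $\mathbb P^1$-bundle over $\mathbb P^1_{[x:z]}$, with section $s=0$. For $t=0$ we can write $(y,u)=(z^pu',xu')$ with $\deg u'=(1,-1)$. Then $x,z,u',s$ are Cox coordinates on $\Sigma_{p+1}$, and $E=\{u'=0\}$.

The family $\mathcal W^-$ is smooth at the points of $C$ where $y\neq0$. At the remaining point we set $u=s=1$ and obtain $\{xy=z^p+t\}/\mu_p$, with weights $(1,-1,1)$. This is (3) for the type $(1,p,-1)$.

Both special fibres are toric, with torus coordinates $x/z$ and $z^pu/s$. They share the divisors $\{y=z=0\}$, $F=\{x=u=0\}$ and $S$, with rays $(-1,p)$, $(1,1)$ and $(0,-1)$. The ray of $E$ is $(0,1)$, and the ray of $C$ is $(p-1,p)$. The surface $\Sigma'$ has these five rays together with $(1,2),\dots,(p-2,p-1)$. This proves assertion 2.

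Finally, on $\mathcal W^-_0$ we have $\operatorname{div}u=F$ and $\operatorname{div}x=F+pC$. So the class of degree $(1,-1)$ is $-pC$, whose pull-back to $\Sigma'$ is $-p\bar C$. ∎
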